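\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\title[The dipole-type mean field model beyond the zeroth order]{Beyond the zeroth order: the dipole-type Hamiltonian mean field model with its full distance dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{indented}
\item[]
\end{indented}

\begin{abstract}
The dipole-type Hamiltonian mean field model is the leading term, for a large softening parameter $\delta$, of a system of dipoles on a ring. We treat that system without truncation. For every $\delta\geq4$ we determine the equilibrium states at all temperatures, and prove that there is exactly one phase transition, that it is continuous, and that the canonical and microcanonical ensembles are equivalent. For every $\delta\leq1/200$ we prove that there is a first order canonical transition and that the ensembles are inequivalent. Finally, we solve the limit $\delta\to0$. The microcanonical caloric curve then has negative specific heat and a temperature jump, and both are obtained explicitly.
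\end{abstract}

\section{Introduction}\label{intro}

Mean field models are among the few systems with long-range interactions whose equilibrium can be worked out exactly. Since their energy is not additive, the canonical and microcanonical ensembles need not agree, and an isolated system may show negative specific heat or temperature jumps \cite{cdr,EHT}. Most solvable cases owe their solution to an interaction with only one or two Fourier modes.

The dipole-type Hamiltonian mean field (d-HMF) model of Atenas and Curilef \cite{AC17,AC18} is of this kind. One takes dipoles on a ring, softens their distance with a parameter $\delta$, and keeps the zeroth order in $1/\delta$, which removes all dependence on the distance. In \cite{AC18} this model was solved in both ensembles, taking the transverse magnetization to vanish. The two caloric curves coincide, with a continuous transition at inverse temperature $\beta_c=1$ and energy $\varepsilon_c=3/2$. Later work \cite{thesis} concerns the same truncation, and we know of no treatment of finite $\delta$.

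At finite $\delta$ the interaction has infinitely many modes. It is also not rotation invariant, and the uniform state is not even stationary. The closest rigorous results concern rotation-invariant interactions. Lucia and Vukadinovic \cite{LV} classified the stationary states for $\cos\theta+c\cos2\theta$ with $0<c\leq1/4$, and Mun and Rosenzweig \cite{MR1} found the order of the transition for all $c\geq0$. For infinitely many modes, the latter authors gave a decay condition under which the uniform state gives way continuously at its linear threshold \cite{MR2}. That result does not determine the ordered phase at lower temperatures, which is needed to compare the ensembles. Discontinuous canonical transitions are known for sufficiently localized attractions \cite{CGPS}. For the self-gravitating ring, the dependence on the softening was found numerically \cite{Tatekawa} and interpreted through simplified core--halo models \cite{CN,Rocha} related to that of Thirring \cite{Thirring}.

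In this paper we keep all orders in $1/\delta$ and prove four results.
\begin{itemize}
\item[(A)] For every $\delta$, each canonical equilibrium is even in $\theta$ and, up to a half turn, has nonnegative Fourier coefficients.
\item[(B)] For $\delta\geq4$, the equilibrium is unique up to a half turn at every temperature and is the limit of an explicit monotone iteration. There is a single, continuous transition, and the ensembles are equivalent. The critical values of \cite{AC18} are recovered as $\delta\to\infty$.
\item[(C)] For $\delta\leq1/200$, there is a latent heat and the entropy is not concave.
\item[(D)] As $\delta\to0$, the microcanonical temperature is $T\sim4\sqrt{1-\varepsilon}/\ln(1/\delta)$ for $0<\varepsilon<1$. Just above $\varepsilon=1$ it jumps, by a factor that tends to $4.92\ldots$
\end{itemize}

Section~\ref{model} defines the model. Section~\ref{canonical} treats the canonical ensemble, and section~\ref{micro} the microcanonical entropy and the limit $\delta\to0$. Section~\ref{concluding} summarizes the results and states what remains open. Three facts about a single rotor are proved in the Appendix.

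\section{The Model}\label{model}

We take the pair energy of \cite{AC18} before its binomial expansion. As in that work, the angle $\theta_i$ gives both the position and the orientation of dipole $i$, and the anisotropy axis is fixed. With unit ferromagnetic coupling,
\begin{eqnarray}
H=\sum_{i=1}^N\frac{p_i^2}{2}-\frac{1}{2N}\sum_{i\neq j}K(\theta_i,\theta_j)+N,\label{ham}\\
K(\theta,\theta')=\left(3\cos\theta\cos\theta'-\cos(\theta-\theta')\right)w(\theta-\theta'),\\
w(\theta)=\left(1+\frac{1-\cos\theta}{\delta}\right)^{-3/2},\qquad 0<\delta<\infty .
\end{eqnarray}
Setting $w=1$ gives the d-HMF model with $\lambda=1$ and $\Delta=-2$. We have $|K|\leq2w\leq2$, and $K$ is invariant under the half turn $\theta\to\theta+\pi$ of both angles.

Throughout, $\int$ means $\int_{-\pi}^{\pi}\mathrm{d}\theta/2\pi$. For a real function $\rho$ we write $\rho_n=\int e^{in\theta}\rho$, so that a probability density has $\rho_0=1$ and magnetization $\rho_1=M_x+iM_y$. We put $(K\rho)(\theta)=\int K(\theta,\theta')\rho(\theta')$, $Q(\rho,\rho')=\int\rho'K\rho$ and $Q(\rho)=Q(\rho,\rho)$. The potential energy per particle is $1-Q(\rho)/2$, where
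\begin{eqnarray}
Q(\rho)&=&\sum_{k=-\infty}^{\infty}w_k\left(2|(\rho\cos\theta)_k|^2-|(\rho\sin\theta)_k|^2\right)\label{Q1}\\
&=&\sum_{k=-\infty}^{\infty}w_k\left(\frac{|\rho_{k+1}|^2+|\rho_{k-1}|^2}{4}+\frac32\,\mathrm{Re}\,\rho_{k+1}\overline{\rho_{k-1}}\right).\label{Q2}
\end{eqnarray}

To find the coefficients $w_k=w_{-k}$, let $q=1+\delta-\sqrt{\delta^2+2\delta}$. Then $w=(1-q)^3|1-qe^{i\theta}|^{-3}$, and the binomial series gives, for $k\geq0$,
\begin{equation}
w_k=(1-q)^3\sum_{j\geq0}b_jb_{j+k}\,q^{2j+k},\qquad b_0=1,\quad\frac{b_{j+1}}{b_j}=\frac{2j+3}{2j+2}.
\end{equation}
Hence all $w_k$ are positive, and $w_{k+1}/w_k\leq q(2k+3)/(2k+2)$. For $\delta\geq4$ we have $q\leq5-\sqrt{24}<0.102$, so
\begin{equation}\label{decay}
w_1\leq0.153\,w_0,\qquad w_{k+1}\leq0.128\,w_k\quad(k\geq1).
\end{equation}
In that range $w_2\leq0.0196\,w_0$, and $w_{k+2}\leq w_k/50$ for all $k\geq0$.

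For small $\delta$, the substitution $t=\tan(\theta/2)$ gives, with $c^2=1+2/\delta$,
\begin{equation}
w_0=\frac2\pi\int_0^\infty\frac{\sqrt{1+t^2}\;\mathrm{d}t}{(1+c^2t^2)^{3/2}}\leq\frac2\pi\left(\frac1c+\frac1{c^2}\right),
\end{equation}
where we used $\sqrt{1+t^2}\leq1+t$. Since $1/c\leq\sqrt{\delta/2}$,
\begin{equation}\label{w0}
w_0\leq0.473\sqrt\delta\qquad\mbox{for }\delta\leq1/200 .
\end{equation}

\section{Canonical ensemble}\label{canonical}

\subsection{The partition function}\label{pf}

Let $S(\rho)=\int\rho\ln\rho\geq0$, and define
\begin{equation}
F_\beta(\rho)=S(\rho)-\frac\beta2Q(\rho),\qquad f(\beta)=\min_\rho F_\beta(\rho),
\end{equation}
where $\rho$ runs over probability densities. For a continuous kernel the mean field description is exact \cite{MS,EHT}. That is, the partition function $Z$ of (\ref{ham}) satisfies
\begin{equation}\label{phi}
\varphi(\beta)=-\lim_{N\to\infty}\frac{\ln Z}{N}=\frac12\ln\frac{\beta}{2\pi}-\ln2\pi+\beta+f(\beta),
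\end{equation}
and the empirical distribution of the angles concentrates on the minimizers of $F_\beta$. We call these the canonical equilibria. In the weak topology $S$ is lower semicontinuous and $Q$ is continuous, so minimizers exist and limits of minimizers are minimizers.

Every minimizer solves
\begin{equation}\label{sc}
\rho=\frac{e^{\beta K\rho}}{\int e^{\beta K\rho}}.
\end{equation}
Indeed, call the right side $\rho'$. By convexity of $S$, the initial slope of $F_\beta$ along the segment from $\rho$ to $\rho'$ is at most $-\int\rho\ln(\rho/\rho')$, which is negative unless $\rho=\rho'$.

In Fourier modes, $\beta K\rho=a_0/2+\sum_{n\geq1}\mathrm{Re}(a_ne^{-in\theta})$ with
\begin{equation}\label{an}
a_n=\frac\beta2\left[w_{n-1}(3\rho_{n-2}+\rho_n)+w_{n+1}(\rho_n+3\rho_{n+2})\right].
\end{equation}
We apply (\ref{Q2}) and (\ref{an}) to any bounded sequence with $\rho_{-n}=\overline{\rho_n}$. For such a sequence with $\rho_0=1$, let ${\cal T}\rho$ be the sequence of Fourier coefficients of the right side of (\ref{sc}). A \emph{solution} is a fixed point of $\cal T$, and we call it \emph{positive} if all $\rho_n\geq0$. Inequalities between sequences are meant term by term.

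\subsection{Evaluating the partition function}\label{eval}

All coefficients in (\ref{an}) are positive. The Ginibre comparison inequality (\ref{ginibre}) of the Appendix therefore gives
\begin{equation}\label{mono}
|\rho_n|\leq\sigma_n\ \mbox{for all }n\quad\Longrightarrow\quad|({\cal T}\rho)_n|\leq({\cal T}\sigma)_n\ \mbox{for all }n .
\end{equation}
Starting from complete alignment, the iterates thus decrease to a positive solution
\begin{equation}\label{max}
\rho^*(\beta)=\lim_{j\to\infty}{\cal T}^j(1,1,1,\ldots).
\end{equation}
By (\ref{mono}), every solution satisfies $|\rho_n|\leq\rho_n^*$, and so $Q(\rho)\leq Q(\rho^*)$. The same comparison shows that $\rho^*$ is nondecreasing in $\beta$. It is also right-continuous, because its limit as $\beta\downarrow\beta_0$ is a solution at $\beta_0$ that is not below $\rho^*(\beta_0)$.

We shall need the case of equality in the energy. Let $\sigma$ be a positive solution and $\rho$ a density. Then
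\begin{equation}\label{rigid}
|\rho_n|\leq\sigma_n,\quad Q(\rho)=Q(\sigma)\quad\Longrightarrow\quad\rho=\sigma\ \mbox{or}\ \rho=\sigma(\cdot+\pi).
\end{equation}
To see this, expand the exponential in (\ref{sc}). The coefficient $\sigma_n$ is nonzero exactly when $n$ lies in the additive group generated by $\{k:a_k>0\}$. Since $a_2>0$, all even coefficients are positive, and the odd ones are either all positive or all zero. Equality in (\ref{Q2}) forces $|\rho_n|=\sigma_n$ and $\rho_{k+1}\overline{\rho_{k-1}}\geq0$ for every $k$. Starting from $\rho_0=1$, this fixes the even coefficients. The case $k=0$ makes $\rho_1$ real, and the other odd coefficients then share its sign. This proves (\ref{rigid}).

Now let $\rho$ be any minimizer. Put $\sigma_n=|\rho_n|$, and let $A_n$ be the fields (\ref{an}) of $\sigma$. Let $z=\int\exp(\sum_{n\geq1}A_n\cos n\theta)$, and let $\rho'$ be the density with coefficients ${\cal T}\sigma$. By (\ref{mono}), $d_n=\rho'_n-\sigma_n\geq0$.

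Apply the Gibbs inequality $S(\rho)\geq\int\Xi\rho-\ln\int e^\Xi$ to $\Xi=\sum A_n\cos(n\theta-\arg\rho_n)$. Expanding the exponential shows that $\int e^\Xi\leq z$. Therefore
\begin{equation}
S(\rho)\geq\sum_{n\geq1}A_n\sigma_n-\ln z,\qquad S(\rho')=\sum_{n\geq1}A_n\rho'_n-\ln z .
\end{equation}
Since $\sum A_nd_n=\beta Q(\sigma,d)$, it follows that
\begin{equation}
F_\beta(\rho')-F_\beta(\rho)\leq-\frac\beta2Q(d)-\frac\beta2\left(Q(\sigma)-Q(\rho)\right).
\end{equation}
Both terms on the right are nonpositive by (\ref{Q2}), so both vanish. Hence $d=0$, which makes $\sigma$ a positive solution, and (\ref{rigid}) applies. We have obtained result (A):

\medskip\noindent\emph{For all $\delta>0$ and $\beta>0$, every canonical equilibrium is a positive solution or its half turn. In particular it is even in $\theta$, and $M_y=0$.}

\subsection{Stability of the maximal solution}\label{stab}

In this subsection and the next, $\delta\geq4$. We write $\rho=\rho^*(\beta)$ and $m=\rho_1$, and denote averages over $\rho$ by $\langle\cdot\rangle$.

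Suppose a nonnegative sequence decreases in steps of two. By (\ref{decay}) and (\ref{an}), its fields satisfy $a_{n+2}\leq a_n/50$ for $n\geq1$. By (\ref{steps}) of the Appendix, its image under $\cal T$ again decreases in steps of two. The iteration (\ref{max}) thus gives
\begin{equation}\label{cone}
\rho_{n+2}\leq\rho_n\quad(n\geq0),\qquad a_{n+2}\leq a_n/50\quad(n\geq1).
\end{equation}

Assume $m>0$. Let $v\neq0$ be continuous, real and even, with $\int v=0$, and put $\|v\|^2=\int v^2/\rho$. We shall prove that the second variation of $F_\beta$ is positive:
\begin{equation}\label{hess}
\beta Q(v)<\|v\|^2 .
\end{equation}
One direction becomes marginal at the critical point, and we split it off first. Define
\begin{equation}
\Psi=\sum_{n\ \mathrm{odd}}a_n\cos n\theta,\qquad r=\frac{\rho+\rho(\cdot+\pi)}{2},\qquad u=\rho-r=r\tanh\Psi .
\end{equation}
Equation (\ref{an}) does not mix even and odd modes, so $\beta Ku=\Psi$. Thus $\mu=\beta Q(u)=\langle\Psi\rangle$ is positive, and
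\begin{equation}\label{split}
\beta Q(v)=\frac1\mu\left(\int\Psi v\right)^2+R(v),\qquad R(v)=\min_t\beta Q(v-tu).
\end{equation}

\emph{The remainder $R$.} Take $t=v_1/m$. The coefficients of order $0$ and $1$ of $v-tu$ vanish. The others equal $\int g_nv$, where $g_n=\cos n\theta-\rho_n$ for even $n$, and $g_n=\cos n\theta-(\rho_n/m)\cos\theta$ for odd $n$. Their squares are at most $\langle g_n^2\rangle\|v\|^2$.

We estimate $\langle g_n^2\rangle$ through $Y=\langle\sin^2\theta\rangle$. Integration by parts and (\ref{cone}) give
\begin{equation}
m=\frac12\sum_{n\geq1}na_n(\rho_{n-1}-\rho_{n+1})\geq a_1Y\geq2\beta w_0mY ,
\end{equation}
so $\beta Y\leq1/(2w_0)$. For even $n$ we have $1-\rho_n=2\langle\sin^2(n\theta/2)\rangle\leq n^2Y/2$ and $\rho_{2n}\leq\rho_n$. Hence
\begin{equation}
\langle g_n^2\rangle=\frac{1+\rho_{2n}}{2}-\rho_n^2\leq\frac{(1-\rho_n)(1+2\rho_n)}{2}\leq\frac34n^2Y .
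\end{equation}

For odd $n\geq3$, write $g_n=\alpha\cos\theta-D$, with $\alpha=1-\rho_n/m\in[0,1]$ and $D=\cos\theta-\cos n\theta$. We have $|D|\leq2|\sin((n-1)\theta/2)|\leq(n-1)|\sin\theta|$, and $2\langle D\cos\theta\rangle=1+\rho_2-\rho_{n-1}-\rho_{n+1}\geq0$. The covariance inequality (\ref{cov}) gives $\rho_n+\rho_{n-2}\geq2m\rho_{n-1}$. Since $\rho_{n-2}\leq m$, this implies $\alpha^2\leq\alpha\leq2(1-\rho_{n-1})\leq(n-1)^2Y$. Therefore
\begin{equation}
\langle g_n^2\rangle\leq\alpha^2+\langle D^2\rangle\leq2(n-1)^2Y .
\end{equation}

Inserting these bounds in (\ref{Q2}) yields $R(v)\leq\beta Y\|v\|^2\sum_{k\geq1}C_kw_k$. Here $C_k=3k^2-3/2$ for odd $k$ and $C_k=8(k-1)^2-4$ for even $k$. In particular $C_1=3/2$, $C_2=4$, and $C_k\leq8(k-1)^2$ for $k\geq3$. Since $\sum_{j\geq2}j^2(0.128)^{j-1}=1.128/0.872^3-1<0.71$, the bounds (\ref{decay}) give
\begin{equation}
\sum_{k\geq1}C_k\frac{w_k}{w_0}\leq1.5\times0.153+0.0196\,(4+8\times0.71)<0.42 .
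\end{equation}
Thus $R(v)\leq\gamma\|v\|^2$ with $\gamma=0.21$, at every temperature.

\emph{The marginal direction.} Let $v_\perp$ be the part of $v$ orthogonal to $u$ for the norm $\|\cdot\|$. Then $R(v)=R(v_\perp)\leq\gamma\|v_\perp\|^2$. The integral $\int\Psi v$ is the scalar product of $v$ with $\zeta=\rho(\Psi-\mu)$. The scalar product of $\zeta$ with $u$ is $\mu=\int r\Psi\tanh\Psi$, and symmetrizing under the half turn gives
\begin{equation}
V=\|\zeta\|^2=\int r\Psi^2-\mu^2,\qquad W=\|u\|^2=\int r\sinh^2\Psi .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\left(\int\Psi v\right)^2\leq\left[\frac{\mu^2}{W}+\frac{V-\mu^2/W}{1-\gamma}\right]\left(\|v\|^2-\gamma\|v_\perp\|^2\right).
\end{equation}
In view of (\ref{split}), inequality (\ref{hess}) follows if the square bracket is less than $\mu$, that is, if
\begin{equation}\label{crit}
V/\mu<1-\gamma+\gamma\mu/W .
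\end{equation}
Let $h_0=\Psi(0)=\max|\Psi|$. Since $h\coth h$ increases and $2h/\sinh2h$ decreases for $h>0$,
\begin{equation}
V/\mu\leq h_0\coth h_0-\mu,\qquad\mu/W\geq h_0(\coth h_0-\tanh h_0).
\end{equation}
Hence (\ref{crit}) holds provided that
\begin{equation}\label{langevin}
\frac{\langle\Psi\rangle}{h_0}>(1-\gamma){\cal L}(h_0)+\gamma\tanh h_0,\qquad{\cal L}(h)=\coth h-\frac1h .
\end{equation}
In words, the rotor must respond more strongly than a fixed mixture of a classical Heisenberg spin and an Ising spin. The Appendix derives (\ref{langevin}) from (\ref{cone}) for every $h_0>0$. This completes the proof of (\ref{hess}) when $m>0$.

\emph{The unmagnetized case.} If $m=0$, then $\rho$ is $\pi$-periodic. Moreover $\beta w_0\leq1$. Otherwise the equation $m_0=\mathrm{I}_1(2\beta w_0m_0)/\mathrm{I}_0(2\beta w_0m_0)$, with modified Bessel functions, has a root $m_0\in(0,1)$, and by (\ref{ginibre}) the first coefficient of every iterate in (\ref{max}) is at least $m_0$. For $\pi$-periodic $v$, the bound $|v_n|\leq\|v\|$ now gives
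\begin{equation}\label{hess0}
\beta Q(v)\leq4\beta(w_1+w_3+\cdots)\|v\|^2\leq0.63\,\|v\|^2 .
\end{equation}

\subsection{Thermodynamics for large softening}\label{large}

Regard (\ref{sc}) as an analytic equation for the real, summable fields $(a_n)_{n\geq1}$. If $m=0$, keep only the even modes. Because $\sum w_k<\infty$, the linearization is the identity minus a compact operator. An element $\chi=\sum\chi_n\cos n\theta$ of its kernel gives a function $v=\rho(\chi-\langle\chi\rangle)$ with $\|v\|^2=\int\chi v=\beta Q(v)$. By (\ref{hess}) or (\ref{hess0}), $v=0$, and so $\chi=0$.

The implicit function theorem therefore provides a locally unique analytic branch of solutions through $\rho^*(\beta_0)$, for every $\beta_0$. For $\beta$ just below $\beta_0$, the sequence $\rho^*(\beta)$ lies between this branch and $\rho^*(\beta_0)$. Thus $\rho^*$ is left-continuous, and hence continuous.

When $m>0$, we use $m=\int r\cos\theta\tanh\Psi\leq\int r|\Psi\cos\theta|$ and $a_1\leq2\beta(w_0+w_2)m$ to obtain
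\begin{equation}\label{lower}
1\leq\beta(w_0+w_2)(1+\rho_2+2\eta),\qquad\eta=\frac{a_3+a_5+\cdots}{a_1}\leq\frac1{49}.
\end{equation}
So $m$ vanishes for small $\beta$. Being continuous and nondecreasing, it vanishes exactly on an interval $(0,\beta_c]$, with $\beta_c\leq1/w_0$. By local uniqueness, $\rho^*$ is analytic for $\beta\neq\beta_c$.

It remains to show that $\rho^*$ is the equilibrium. We compare energies, in the spirit of Lebowitz's argument for Ising ferromagnets \cite{Lebowitz}. By stationarity, the continuous function $f^*(\beta)=F_\beta(\rho^*(\beta))$ has derivative $-Q(\rho^*)/2$. The function $f$ is Lipschitz, and wherever it is differentiable, every minimizer $\sigma$ satisfies $f'=-Q(\sigma)/2\geq-Q(\rho^*)/2$. Thus $f-f^*$ is nondecreasing. It is also nonpositive and tends to zero as $\beta\to0$, so $f=f^*$. In particular $f$ is differentiable everywhere, and every minimizer has $Q=Q(\rho^*)$. By (\ref{rigid}) we reach the canonical part of (B):

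\medskip\noindent\emph{For $\delta\geq4$ and every $\beta$, the canonical equilibria are exactly $\rho^*(\beta)$ and its half turn. They coincide for $\beta\leq\beta_c$ and are magnetized for $\beta>\beta_c$. They depend continuously on $\beta$, and analytically for $\beta\neq\beta_c$. The internal energy is}
\begin{equation}\label{caloric}
\varepsilon(\beta)=\frac1{2\beta}+1-\frac12Q(\rho^*(\beta)).
\end{equation}
Since $Q(\rho^*)$ is nondecreasing, the specific heat is at least $1/2$ on both sides of the transition.

We can also locate the critical point. At $\beta_c$ the second variation in the direction $v=\rho\cos\theta$ is nonnegative. Here $\|v\|^2=v_1=(1+\rho_2)/2$ and $Q(v)\geq2w_0v_1^2$, so $\beta_cw_0(1+\rho_2)\leq1$. Let $\beta\downarrow\beta_c$ in (\ref{lower}), where $w_2$ and $\eta$ are $O(\delta^{-2})$. Together the two bounds give $\beta_cw_0(1+\rho_2)=1+O(\delta^{-2})$. Up to errors of that order, $w_0=1-3/(2\delta)$, $w_1=3/(4\delta)$, $\rho_2=a_2/2=9/(16\delta)$ and $Q=w_1/2$. Therefore
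\begin{equation}\label{critical}
\beta_c=1+\frac{15}{16\,\delta}+O(\delta^{-2}),\qquad\varepsilon_c=\frac32-\frac{21}{32\,\delta}+O(\delta^{-2}).
\end{equation}
The leading terms are the values found in \cite{AC18}.

\subsection{Thermodynamics for small softening}\label{small}

Now let $\delta\leq1/200$ and $\beta\leq\beta_1=0.385/\sqrt\delta$. By (\ref{w0}), $2\beta w_0<0.365<1/e$. For a positive solution, the field $\beta K\rho$ has nonnegative mean and attains its maximum $P$ at $\theta=0$. Jensen's inequality gives $\int e^{\beta K\rho}\geq1$, so $\rho(\theta)\leq e^P$ and
\begin{equation}\label{P}
P=2\beta\int w\rho\cos\theta\leq2\beta w_0e^P<e^{P-1}.
\end{equation}
Hence $P\neq1$. We call the solution \emph{dilute} if $P<1$ and \emph{dense} if $P>1$.

By (\ref{Q1}) and $w_k\leq w_0$, we have $Q(v)\leq2w_0\int v^2$. So $F_\beta$ is strictly convex on densities bounded by $e$, and there is at most one dilute solution. The function $t\ln t-t^2/(2e)$ is convex on $[0,e]$, so a dilute solution satisfies
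\begin{equation}\label{dilute}
F_\beta(\rho)\geq\int\left(\rho\ln\rho-\frac{\rho^2}{2e}\right)\geq-\frac1{2e}>-0.19 .
\end{equation}

The iterates of $\cal T$ from the uniform state increase to a $\pi$-periodic solution that lies below every positive solution. Since $P$ increases with the coefficients, the dilute solution, when it exists, is this minimal one. By (\ref{Q2}) it has strictly smaller $Q$ than any dense solution at the same $\beta$.

For comparison, take the uniform density on an arc $|\theta|\leq a$, with $a^2\leq2/3$. On the arc $K\geq(2-3a^2)w$, and $w(\theta)\geq1-3\theta^2/(4\delta)$. This density therefore has
\begin{equation}\label{arc}
S=\ln(\pi/a),\qquad Q\geq2-3a^2-a^2/\delta .
\end{equation}
Choosing $a^2=\delta/\beta_1$ gives
\begin{equation}
f(\beta_1)\leq\frac12\ln\frac{\pi^2\beta_1}{\delta}-\beta_1+\frac{1+3\delta}{2}.
\end{equation}
The right side increases with $\delta$ on $(0,1/200]$. At the endpoint it is less than $4.642-5.444+0.508<-0.29$. By (\ref{dilute}), no equilibrium at $\beta_1$ is dilute. For $\beta<1/2$, on the other hand, every positive solution is dilute, since $P\leq2\beta$.

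Let $\beta_t$ be the supremum of the $\beta\leq\beta_1$ that have a dilute equilibrium. Take limits of positive equilibria from each side and use $P\neq1$. This shows that $\beta_t<\beta_1$ and that both kinds of equilibrium exist at $\beta_t$. Call the dilute one $\rho^-$. The dense ones form a compact set, so one of them, $\rho^+$, has least $Q$. By (A), all equilibria are accounted for up to a half turn. We obtain the canonical part of (C):

\medskip\noindent\emph{For $\delta\leq1/200$ there is a first order transition at some $\beta_t<0.385/\sqrt\delta$. Two equilibria with $Q(\rho^-)<Q(\rho^+)$ coexist there, and no equilibrium at $\beta_t$ has an intermediate energy.}

\section{Microcanonical entropy}\label{micro}

\subsection{Comparison of the ensembles}

Let $\Omega(E,N)$ be the phase space volume of $\{H\leq E\}$. The integral over the momenta is the volume of a ball. Applying Sanov's theorem and Varadhan's lemma to the remaining integral over the angles gives the standard formula \cite{cdr,EHT}
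\begin{eqnarray}
s(\varepsilon)=\lim_{N\to\infty}\frac{\ln\Omega(N\varepsilon,N)}{N}=\ln2\pi+\frac12\ln4\pi e+\max_\rho J_\varepsilon(\rho),\\
J_\varepsilon(\rho)=\frac12\ln\left(\varepsilon-1+\frac12Q(\rho)\right)-S(\rho),
\end{eqnarray}
for $\varepsilon>0$. Here $J_\varepsilon=-\infty$ if the argument of the logarithm is not positive. The maximizers are the microcanonical equilibria. By the argument of section~\ref{pf}, each of them solves (\ref{sc}) at its own temperature
\begin{equation}\label{temp}
T=1/\beta=2(\varepsilon-1)+Q(\rho).
\end{equation}

For all $k,\beta>0$ we have $\frac12\ln(4\pi ek)\leq\beta k+\frac12\ln(2\pi/\beta)$, with equality only when $k=1/(2\beta)$. Taking $k=\varepsilon-1+Q/2$, we get
\begin{equation}\label{legendre}
s(\varepsilon)\leq\beta\varepsilon-\varphi(\beta).
\end{equation}
Equality holds exactly when some canonical equilibrium at $\beta$ satisfies (\ref{temp}). In that case the microcanonical equilibria at $\varepsilon$ are precisely these canonical ones.

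For $\delta\geq4$, the function (\ref{caloric}) is continuous and strictly decreasing. It takes every positive value, because comparison with the narrow arcs (\ref{arc}) shows that $Q(\rho^*)\to2$ as $\beta\to\infty$. So every $\varepsilon>0$ gives equality in (\ref{legendre}) for exactly one $\beta$.

For $\delta\leq1/200$, take $\beta=\beta_t$. Equality holds at the energies of $\rho^+$ and $\rho^-$, and fails everywhere between them. Hence $s$ lies strictly below its chord on that interval. This completes (B) and (C):

\medskip\noindent\emph{For $\delta\geq4$, the entropy is strictly concave and continuously differentiable, and both ensembles have the same equilibria and the same caloric curve. For $\delta\leq1/200$, the entropy is not concave and the ensembles are inequivalent.}

\subsection{The limit of vanishing softening}

Let $\Lambda=\frac12\ln(1/\delta)$ be large, so that $w_0\leq e^{-\Lambda}$. The core--halo models of \cite{CN,Thirring,Chavanis} divide the particles into two populations by construction. Here we derive such a division, as a pair of bounds valid for every density.

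Define the core of $\rho$ as the set $\cal C$ where the convolution $w*\rho$ exceeds $\Lambda^{-3}$, and let $x=\int_{\cal C}\rho$ be its mass. By Markov's inequality, its normalized length is $|{\cal C}|\leq\Lambda^3e^{-\Lambda}$. Jensen's inequality on $\cal C$ and on its complement gives $S\geq x\ln(x/|{\cal C}|)+(1-x)\ln(1-x)$. We also have $(1-x)\ln(1-x)\geq-x$ and $x\ln(x\Lambda)\geq-1/\Lambda$. Finally, $Q/2\leq\int\rho\,(w*\rho)$, and pairs with a point outside $\cal C$ contribute at most $2\Lambda^{-3}$ to this integral. Hence
\begin{equation}\label{core}
Q/2\leq x^2+2\Lambda^{-3},\qquad S\geq x(\Lambda-4\ln\Lambda-1)-1/\Lambda .
\end{equation}
These bounds are nearly attained. Place a mass $y\in[0,1]$ on the arc (\ref{arc}) with $a^2=\delta\Lambda^{-3}$, and spread the rest uniformly over the ring. Convexity of $S$ and the bound $|K|\leq2w$ give
\begin{equation}\label{trial}
Q/2\geq y^2-\Lambda^{-3},\qquad S\leq y(\Lambda+2\ln\Lambda).
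\end{equation}

\emph{Negative specific heat.} Fix $0<\varepsilon<1$ and put $x_0=\sqrt{1-\varepsilon}$. The choice $y=x_0+1/\Lambda$ shows that $\max J_\varepsilon\geq-x_0\Lambda-O(\ln\Lambda)$. Any maximizer has $Q/2>x_0^2$ and $J_\varepsilon\leq-S$. Combining these facts with (\ref{core}),
\begin{equation}
x=x_0+O(\omega),\qquad Q/2=x_0^2+O(\omega),\qquad S/\Lambda=x_0+O(\omega),
\end{equation}
where $\omega=\ln\Lambda/\Lambda$.

To find the temperature, let $z=\int e^{\beta K\rho}$, so that (\ref{sc}) gives $\beta Q=S+\ln z$. Jensen's inequality gives $\ln z\geq-2\beta w_0$. Integrating (\ref{sc}) outside the core gives $\ln z\leq2\beta\Lambda^{-3}-\ln(1-x)$. Hence $\beta\,(Q+O(\Lambda^{-3}))=S+O(1)$, and we obtain the first part of (D):

\medskip\noindent\emph{As $\delta\to0$, uniformly on compact subsets of $0<\varepsilon<1$, every microcanonical equilibrium has core mass $\sqrt{1-\varepsilon}+O(\omega)$, and}
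\begin{equation}\label{negative}
s=-\Lambda\sqrt{1-\varepsilon}+O(\ln\Lambda),\qquad T=\frac{2\sqrt{1-\varepsilon}}{\Lambda}\,\left(1+O(\omega)\right).
\end{equation}
The limiting caloric curve decreases on the whole interval, so its specific heat is negative there.

\emph{The temperature jump.} Put $\varepsilon=1+\nu/\Lambda^2$ with $1/10\leq\nu\leq1/5$, and let $\xi=\Lambda x$. Then
\begin{equation}
J_\varepsilon+\ln\Lambda=\frac12\ln\left(\nu+\Lambda^2Q/2\right)-S .
\end{equation}
By (\ref{core}), this is at most $\frac12\ln(\nu+\xi^2+2/\Lambda)-\xi(1-O(\omega))+1/\Lambda$. By (\ref{trial}), its maximum over $\rho$ is at least $\max_{\xi\geq0}j_\nu(\xi)-o(1)$, where
\begin{equation}
j_\nu(\xi)=\frac12\ln(\nu+\xi^2)-\xi .
\end{equation}
It follows that, for equilibria and uniformly in $\nu$, the variable $\xi$ stays bounded, $j_\nu(\xi)-\max j_\nu\to0$, and $\Lambda^2Q/2-\xi^2\to0$.

On $\xi\geq0$ the function $j_\nu$ has two local maxima, at $0$ and at $\xi_+=(1+\sqrt{1-4\nu})/2$, with $\xi_+^2>1/2$. Since $\nu=\xi_+(1-\xi_+)$,
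\begin{equation}
j_\nu(\xi_+)-j_\nu(0)=-\frac12\ln(1-\xi_+)-\xi_+ .
\end{equation}
This difference increases with $\xi_+$. It vanishes at
\begin{equation}\label{xistar}
\xi_*=1-e^{-2\xi_*}\approx0.797,\qquad\nu_*=\xi_*(1-\xi_*)\approx0.162 .
\end{equation}
For small $\delta$, therefore, every equilibrium has either $\Lambda^2Q/2\leq1/8$ or $\Lambda^2Q/2\geq3/8$. The first kind occurs at $\nu=1/5$ and the second at $\nu=1/10$. The sets of $\nu$ at which each kind occurs are closed and cover the interval, so they meet. Any common point tends to $\nu_*$. With (\ref{temp}) we obtain the second part of (D):

\medskip\noindent\emph{For all sufficiently small $\delta$, two microcanonical equilibria coexist at an energy $\varepsilon_t=1+(\nu_*+o(1))/\Lambda^2$. Their temperatures are $(2\nu_*+o(1))/\Lambda^2$ and $(2\xi_*+o(1))/\Lambda^2$. The entropy has a corner at $\varepsilon_t$, and the ratio of the temperatures tends to $1/(1-\xi_*)\approx4.92$.}
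\medskip

\emph{The canonical transition.} The same bounds locate $\beta_t$. Taking $y=1$ in (\ref{trial}) and comparing with (\ref{dilute}) gives $\beta_t\leq\Lambda(1+o(1))$. For $\rho^+$, inequality (\ref{P}) and $P>1$ give $e^P\geq1/(2\beta_tw_0)$, so $P\geq\Lambda(1-o(1))$. Outside the core, $\rho^+(\theta)\leq\exp(2\beta_t\Lambda^{-3})\leq2$. Hence $P\leq2\beta_t(x+2w_0)$, and $x\geq1/2-o(1)$.

Comparison with the uniform state gives $F_{\beta_t}(\rho^+)\leq0$, that is, $S\leq\beta_tQ/2$. By (\ref{core}), this forces $\beta_tx\geq\Lambda(1-o(1))$. Therefore $\beta_t/\Lambda\to1$, $x\to1$ and $Q(\rho^+)\to2$, whereas $Q(\rho^-)\leq2ew_0\to0$. The latent heat tends to $1$, and the canonical ensemble skips the entire branch (\ref{negative}).

\section{Summary and Concluding Remarks}\label{concluding}

We have studied the ring of dipoles behind the d-HMF model without expanding its interaction. For $\delta\geq4$, the single continuous transition and the equivalence of ensembles found in \cite{AC18} persist with all orders in $1/\delta$ included. The equilibrium is given by (\ref{max}), the caloric curve by (\ref{caloric}), and the shift of the critical point by (\ref{critical}). One feature changes at once: the high temperature phase is unmagnetized but no longer uniform, since $\rho_2>0$. The proof of uniqueness uses only $w_k>0$ and (\ref{decay}), so it covers any distance law with those properties.

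For $\delta\leq1/200$, the conclusions drawn from the zeroth order fail. There is a latent heat and the entropy is not concave. As $\delta\to0$, after $N\to\infty$, the isolated system follows the branch (\ref{negative}) and has a temperature jump fixed by (\ref{xistar}). The error terms in this limit decay only logarithmically in $\delta$.

The thresholds $4$ and $1/200$ come from estimates chosen to be checked by hand, and we do not claim that they are optimal. Between them result (A) still holds, but we have not determined the order of the transition. Locating the values of $\delta$ at which it changes, in each ensemble, remains open.

\section{Appendix}\label{app}

Here $\langle\cdot\rangle_\Phi$ denotes the average over one angle with weight $e^\Phi$, where $\Phi=\sum_{n\geq1}A_n\cos n\theta$ has summable coefficients $A_n\geq0$.

\emph{Comparison inequality.} If $\Phi'=\sum B_n\cos(n\theta-\alpha_n)$ with $0\leq B_n\leq A_n$, then
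\begin{equation}\label{ginibre}
|\langle e^{ik\theta}\rangle_{\Phi'}|\leq\langle\cos k\theta\rangle_\Phi .
\end{equation}
This is due to Ginibre \cite{Ginibre} and, with phases, to Messager, Miracle-Sol\'e and Pfister \cite{MMP}. We recall the proof. It suffices to show that the double integral of $[\cos k\theta-\cos(k\theta'-\alpha)]\,e^{\Phi(\theta)+\Phi'(\theta')}$ is nonnegative for every $\alpha$. The substitution $\theta=t-t'$, $\theta'=t+t'$ preserves the uniform measure and gives
\begin{eqnarray}
\cos n\theta+\cos(n\theta'-\alpha)=2\cos(nt-\alpha/2)\cos(nt'-\alpha/2),\\
\cos n\theta-\cos(n\theta'-\alpha)=2\sin(nt-\alpha/2)\sin(nt'-\alpha/2).
\end{eqnarray}
The exponent combines these expressions with coefficients $(A_n\pm B_n)/2\geq0$. Expanding the exponential turns the integral into a sum of squares, which proves (\ref{ginibre}). In particular, $\langle\cos k\theta\rangle_\Phi$ is nondecreasing in each $A_n$, that is,
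\begin{equation}\label{cov}
\langle\cos k\theta\cos n\theta\rangle_\Phi\geq\langle\cos k\theta\rangle_\Phi\langle\cos n\theta\rangle_\Phi .
\end{equation}

\emph{Decrease in steps of two.} Suppose $A_{n+2}\leq A_n$ for all $n\geq1$, and let $U_n=\sum_{j=0}^ne^{i(n-2j)\theta}$. Up to a constant, $\Phi=\frac12\sum_{n\geq1}(A_n-A_{n+2})U_n$. The Clebsch--Gordan rule $U_nU_l=U_{|n-l|}+U_{|n-l|+2}+\cdots+U_{n+l}$ shows that $e^\Phi$ is a nonnegative combination of the $U_n$. The Fourier coefficients of each $U_n$ decrease in steps of two, so
\begin{equation}\label{steps}
\langle\cos(k+2)\theta\rangle_\Phi\leq\langle\cos k\theta\rangle_\Phi\qquad(k\geq0).
\end{equation}

\emph{Proof of (\ref{langevin}).} All indices below are odd. Write $\psi=\Psi/h_0=\sum c_n\cos n\theta$, so that $\sum c_n=1$. By (\ref{cone}), $\sum_{n>k}c_n\leq c_k/49$ and $\tau=1-c_1\leq1/50$. For $h>0$, let $\langle\cdot\rangle_h$ be the average with weight $e^{h\psi}$, and let $g(h)=\langle\psi\rangle_h$. By (\ref{ginibre}), removing the even fields can only lower the average of $\psi$. So the left side of (\ref{langevin}) is at least $g(h_0)$.

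By (\ref{steps}), $D_k=\langle\cos(k-1)\theta-\cos(k+1)\theta\rangle_h\geq0$. Integration by parts gives $\langle\cos\theta\rangle_h=\frac h2\sum kc_kD_k$. From the pointwise bound $1-\psi^2\leq\sin^2\theta+2\cos\theta\,(\cos\theta-\psi)$ we get
\begin{eqnarray}
\langle1-\psi^2\rangle_h&\leq&\frac{D_1}{2}+\sum_{n\geq3}c_n\Big(D_1+D_n+2\sum_{1<k<n}D_k\Big)\nonumber\\
&\leq&\frac{1+2\tau}{2}D_1+\frac12\sum_{k\geq3}kc_kD_k\;\leq\;\frac{1+2\tau}{1-\tau}\,\frac{\langle\cos\theta\rangle_h}{h}.
\end{eqnarray}
We also have $g\geq(1-\tau)\langle\cos\theta\rangle_h$ and $(1+2\tau)/(1-\tau)^2<1.1$. Since $g'=\langle\psi^2\rangle_h-g^2$, it follows that
\begin{equation}\label{super}
g'\geq1-1.1\,g/h-g^2 .
\end{equation}

Now let $\ell=(1-\gamma){\cal L}+\gamma\tanh h$. The identities ${\cal L}'=1-2{\cal L}/h-{\cal L}^2$ and $\tanh'=1-\tanh^2$, with the convexity of the square, give $\ell'\leq1-2(1-\gamma){\cal L}/h-\ell^2$. Moreover $\tanh h\leq3{\cal L}(h)$. With $t=2h$ this reads $3\sinh t\leq t(2+\cosh t)$, which holds term by term in the power series. Thus $\ell\leq(1+2\gamma){\cal L}$. Since $2(1-\gamma)/(1+2\gamma)=1.58/1.42>1.1$,
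\begin{equation}\label{sub}
\ell'<1-1.1\,\ell/h-\ell^2 .
\end{equation}
By (\ref{super}) and (\ref{sub}), the function $h^{1.1}(g-\ell)\exp\left(\int_0^h(g+\ell)\,\mathrm{d}h'\right)$ is strictly increasing. It vanishes as $h\to0$. Hence $g(h_0)>\ell(h_0)$, which proves (\ref{langevin}).

\end{document}
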